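\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ddd}{\boldsymbol{d}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\SR}{\mathrm{SR}}
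\newcommand{\lt}{\mathrm{lt}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dgsp}{\mathrm{DgSp}}

\begin{document}
\title[A Dichotomy for Ordered Abelian Groups]{Presburger Groups, Linear Orders and a Dichotomy for Ordered Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all countable Presburger groups and show that they are equivalent to linear orders under faithful Borel reductions. This is one side of a dichotomy for the complete theory of any nontrivial ordered abelian group $G$ with its finite quotients named. If every $G/pG$ is finite, then the countable models are faithfully equivalent to linear orders. Otherwise they are faithfully Borel complete. We also answer two questions of Block on degree spectra. In particular, Presburger groups are not universal for degree spectra.
\end{abstract}

\maketitle

\section{Introduction}

In 1989, Friedman and Stanley \cite{FS} proposed comparing classes of countable structures by Borel maps that preserve isomorphism and non-isomorphism. Such a map is called a \emph{Borel reduction}. It is \emph{faithful} if the closure of its range under isomorphism is Borel, so that it carries $L_{\omega_1,\omega}$-axiomatizable classes to $L_{\omega_1,\omega}$-axiomatizable classes. A class to which every Borel class reduces (faithfully) is called \emph{(faithfully) Borel complete}.

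Faithfulness is what matters for Scott analysis. Graphs and linear orders are both Borel complete, but of the two only graphs are faithfully Borel complete \cite{Gao01}. There are classes of graphs with a simple axiomatization whose members all have enormous Scott rank \cite{HT}, and this cannot happen for linear orders \cite{GHT}. Paolini and Shelah \cite{PS} showed that torsion-free abelian groups are on the side of graphs.

Block \cite{Block} studied Scott complexities and degree spectra of \emph{Presburger groups}, the models of $\mathrm{Th}(\Z,+,<,0,1)$. His main tool is the group $P_\LL=(\bigoplus_{l\in\LL}\Q)\times\Z$ built from a linear order $\LL$. These groups are very special. A general Presburger group can have Archimedean components of infinite rank, and its elements can have arbitrary residues in $\widehat\Z$. One would like to know whether this freedom makes Presburger groups as expressive as graphs.

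We will see that it does not, and we will find the exact property of $\Z$ that is responsible. Given a nontrivial ordered abelian group $G$, let $T_G$ be its complete theory, with a predicate for each coset of each subgroup $nG$ of finite index. For $G=\Z$ these predicates are definable, so $T_\Z$ is Presburger arithmetic. Theorem \ref{main} gives the following dichotomy.
\begin{itemize}
\item If $G/pG$ is finite for every prime $p$, then there are faithful reductions in both directions between models of $T_G$ and linear orders. Every infinitary sentence that implies $T_G$ satisfies Vaught's conjecture and the Glimm--Effros dichotomy. If such a sentence is satisfiable and $\Pi^{in}_\alpha$ with $\alpha\geq\omega$, then it has a model of Scott rank at most $\alpha+3$.
\item If some $G/pG$ is infinite, then $T_G$ is faithfully Borel complete. Both the Glimm--Effros dichotomy and the bound on Scott ranks fail.
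\end{itemize}
The dividing line is familiar from first order model theory: by Jahnke, Simon and Walsberg \cite{JSW}, the first case holds exactly when $G$ is dp-minimal. The second half of the dichotomy also holds without the added predicates. Ordinary Borel reducibility does not see the distinction, since $T_G$ is Borel complete in both cases. For divisible $G$, Borel completeness is contained in work of Rast and Sahota \cite{RS}.

The first half rests on a structure theorem. In Section \ref{groups} we give complete invariants for the countable models of $T_G$ and determine which invariants occur. This extends Brown's classification \cite{Brown} of countable divisible ordered abelian groups by their Archimedean skeletons. For the second half, in Section \ref{singular} we build a single model in which any graph can be coded by reversing signs in some of its Archimedean classes. Two ingredients of that construction have precedents in the unordered setting. Coding linear maps by generic $p$-adic scalars goes back to Corner \cite{Corner}, and Laskowski and Ulrich \cite{LU} code all graphs over one highly symmetric group. Here the construction must also respect an order and stay inside an arbitrary prescribed complete theory.

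In Section \ref{spectra} we answer both of Block's questions on degree spectra \cite[Questions 6.4 and 6.5]{Block}. A nontrivial divisible ordered abelian group $V$ always has the same spectrum as $V\times\Z$ (Theorem \ref{VZ}). Moreover, a nonmeager spectrum of a Presburger group depends only on the Turing jump (Theorem \ref{nonmeager}). Hence no Presburger group has the nonzero degrees as its spectrum. This spectrum, due to Slaman \cite{Slaman} and Wehner \cite{Wehner}, was recently realized by a torsion-free abelian group by Crittenden and Harrison-Trainor \cite{CHT} and by a linear order by Ng \cite{Ng}. We end with some questions in Section \ref{questions}.

\subsection{Scott Analysis}

We write $\Mod(T)$ for the space of models of $T$ with domain $\N$, and $\LO$ for the space of linear orders on $\N$. A \emph{Borel class} is a Borel set of structures that is closed under isomorphism. Such a class is $\bPi^0_\alpha$ if and only if it is axiomatized by a $\Pi^{in}_\alpha$ sentence \cite{Vaught}. The copies of any one structure $M$ form a Borel class \cite{Scott}. Following Montalb\'an \cite{Mon}, the \emph{Scott rank} $\SR(M)$ is the least $\alpha>0$ for which this class is $\bPi^0_{\alpha+1}$.

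Our reductions will be faithful in the following strong sense, which is known as classwise Borel embeddability.

\begin{definition}
Given Borel classes $\fC$ and $\fD$, we write $\fC\sqsubseteq\fD$ if there are a Borel class $\fR\subseteq\fD$ and Borel maps $f:\fC\to\fR$ and $g:\fR\to\fC$ that preserve isomorphism and are inverse to each other up to isomorphism.
\end{definition}

This relation is transitive. The usual coding of structures by graphs shows that every Borel class is $\sqsubseteq$ the class of graphs (see e.g.\ \cite[Chapter 13]{GaoBook}).

A Borel class satisfies the \emph{Glimm--Effros dichotomy} if either its isomorphism relation is Borel reducible to equality on $2^\N$, or eventual equality on $2^\N$ is Borel reducible to its isomorphism relation. We use the following known results.

\begin{theorem}\label{LO facts}
Let $\fC\subseteq\LO$ be a nonempty Borel class.
\begin{enumerate}
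\item (Steel \cite{Steel}) $\fC$ has countably many or perfectly many isomorphism types.
\item (Gao \cite{Gao01}) $\fC$ satisfies the Glimm--Effros dichotomy.
\item (Gonzalez and Harrison-Trainor \cite{GHT}) If $\fC$ is $\bPi^0_\alpha$, then it has a member of Scott rank at most $\alpha+3$.\qed
\end{enumerate}
\end{theorem}

\begin{theorem}\label{wild facts}
\leavevmode
\begin{enumerate}
\item (See \cite{Gao01}) The Glimm--Effros dichotomy fails for some Borel class, and $\LO$ is not faithfully Borel complete.
\item (Harrison-Trainor \cite{HT}) For each $\beta<\omega_1$ there is a satisfiable $\Pi^{in}_2$ sentence whose countable models all have Scott rank at least $\beta$.\qed
\end{enumerate}
\end{theorem}

\subsection{Degree Spectra}

We write $\dgsp(M)$ for the set of Turing degrees of copies of $M$. For infinite ordered structures this set is closed upwards by Knight's theorem \cite{Knight}, so it suffices to determine which oracles compute a copy. We call $\dgsp(M)$ \emph{nonmeager} if these oracles form a nonmeager subset of $2^\N$. A copy is \emph{$X$-decidable} if $X$ computes its elementary diagram. By effective quantifier elimination, every $X$-computable Presburger group or divisible ordered abelian group is $X$-decidable.

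\section{Ordered Abelian Groups}\label{groups}

Let $M$ be an ordered abelian group, with divisible hull $\Q M$. We write $x\ll y$ if $n|x|<|y|$ for all $n\in\N$. The Archimedean classes $[x]$ of nonzero elements are linearly ordered by $\ll$, and we call this order $\AR(M)$. Products of ordered groups are ordered lexicographically with the first factor dominant. In a direct sum indexed by a linear order, the last nonzero coordinate determines the sign.

\begin{definition}
An ordered abelian group $G$ is nonsingular if $G/pG$ is finite for every prime $p$. Otherwise it is singular.
\end{definition}

Suppose that $G$ is nonsingular. Then every $G/nG$ is finite, and $\widehat G=\varprojlim G/nG$ is torsion-free. If $M\models T_G$, then the coset predicates identify $M/nM$ with $G/nG$ for each $n$. This gives a \emph{residue map} $\rho:M\to\widehat G$, which extends to a linear map $\rho:\Q M\to\Q\otimes\widehat G$. If $x\in M$ and $\rho(x)\in n\widehat G$, then $x\in nM$. Hence
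\begin{equation}\label{recover}
M=\{x\in\Q M:\rho(x)\in\widehat G\}.
\end{equation}
So $M$, together with its predicates, is determined by the pair $(\Q M,\rho)$.

\subsection{Skeletons}

Fix a $\Q$-vector space $W$.

\begin{definition}
A residue space is a countable nonzero ordered $\Q$-vector space $E$ together with a linear map $\rho:E\to W$. Isomorphisms of residue spaces are required to commute with $\rho$.
\end{definition}

For $l\in\AR(E)$, let $E_{\leq l}$ consist of $0$ and the elements of class at most $l$. Given $x>0$ of class $l$ and $y\in E_{\leq l}$, define the real number
$$y/x:=\sup\{q\in\Q:qx<y\}.$$
The map $y\mapsto y/x$ is linear. It is nonzero exactly on the elements of class $l$, and it preserves their signs.

\begin{definition}
For $x>0$ in $E$ and $l\in\AR(E)$, let
$$\Lambda(x):=\{(y/x,\rho(y)):y\in E_{\leq[x]}\}\subseteq\R\times W,\qquad \lambda(l):=\{\Lambda(x):x>0,\ [x]=l\}.$$
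The skeleton $\Sk(E)$ is the linear order $\AR(E)$ with each point $l$ labelled by $\lambda(l)$.
\end{definition}

Isomorphisms of labelled orders must send each point to a point with the same label. For nonsingular $G$ and $M\models T_G$, we take $W=\Q\otimes\widehat G$ and write $\Sk(M)$ for $\Sk(\Q M)$. For example, the skeleton of $P_\LL$ has order type $1+\LL$, and every point of $\LL$ has the label $\{\Q\times\rho(\Q)\}$.

The next proof combines the valuation bases of \cite{Brown} with the back-and-forth method used for Ulm's theorem.

\begin{theorem}\label{uniqueness}
Residue spaces with isomorphic skeletons are isomorphic. In particular, for nonsingular $G$, two countable models of $T_G$ are isomorphic if and only if their skeletons are.
\end{theorem}

\begin{proof}
Identify the skeletons of $E$ and $E'$. For each class $l$, choose positive $x_l\in E$ and $x'_l\in E'$ of class $l$ with $\Lambda(x_l)=\Lambda(x'_l)$. Define the \emph{leading term} of a nonzero $y\in E$ to be $\lt(y)=([y],y/x_{[y]})$, and likewise in $E'$. Consider the linear isomorphisms $f:F\to F'$ between finite dimensional subspaces that preserve $\rho$ and $\lt$. Such maps preserve order, and the zero map is one of them. By symmetry and countability, it is enough to extend such an $f$ to a given $y\in E\setminus F$.

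Elements of distinct classes are linearly independent, so $y+F$ meets only finitely many classes. Replace $y$ by an element of $y+F$ whose class is least, and write $\lt(y)=(l,a)$. As $\Lambda(x_l)=\Lambda(x'_l)$ and $a\neq0$, there is $y'\in E'$ with $\lt(y')=(l,a)$ and $\rho(y')=\rho(y)$.

Take $z\in F$. If $z=0$ or $[z]<l$, then $y+z$ and $y'+f(z)$ both have leading term $(l,a)$. If $[z]>l$, then both have leading term $\lt(z)$. If $\lt(z)=(l,b)$, then $a+b\neq0$ by the minimality of $l$, and both have leading term $(l,a+b)$. In particular $y'\notin F'$, and $y\mapsto y'$ gives the required extension. The last assertion follows from \eqref{recover}.
\end{proof}

\begin{remark}
The theorem applies to any countable ordered abelian group $M\neq 0$. Let $\overline M=M/\bigcap_n nM$, take $W=\Q\otimes\overline M$, and let $\rho$ be the quotient map, so that $M=\rho^{-1}(\overline M)$. Then $M\cong N$ if and only if some isomorphism of the unordered groups $\overline M$ and $\overline N$ makes the skeletons isomorphic.
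\end{remark}

To obtain faithful reductions we must also know which skeletons occur.

\begin{theorem}\label{existence}
A nonempty countable labelled order $(\LL,\lambda)$ with nonempty labels is a skeleton if and only if, for some (equivalently every) choice of $\Lambda_l\in\lambda(l)$, the following hold for all $l\in\LL$:
\begin{itemize}
\item[(a)] $\Lambda_l$ is a countable $\Q$-subspace of $\R\times W$ not contained in $\{0\}\times W$, and $\lambda(l)$ consists of the sets $\{(a/t,w):(a,w)\in\Lambda_l\}$, where $t$ ranges over the positive first coordinates of elements of $\Lambda_l$; and
\item[(b)] for $w\neq0$, we have $(0,w)\in\Lambda_l$ if and only if $(a,w)\in\Lambda_k$ for some $k<l$ and some $a\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
A skeleton satisfies (a) and (b), for every choice of the $\Lambda_l$, directly from the definitions. Conversely, suppose that they hold for some choice. Call $(l,a,w)$ a \emph{triple of level $l$} if $(a,w)\in\Lambda_l$. Call a set $J$ of triples \emph{independent} if, for each $l$, the real coordinates $a$ of its triples of level $l$ form a $\Q$-independent family.

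Given such a $J$, let $E_J$ be the vector space with basis $J$. Define linear maps $\rho:E_J\to W$ and $c_k:E_J\to\R$ by $\rho(l,a,w)=w$, with $c_k(l,a,w)=a$ if $k=l$ and $c_k(l,a,w)=0$ otherwise. The level of a nonzero $y$ is the largest level $l$ in its support. By independence $c_l(y)\neq0$, and we give $y$ the sign of $c_l(y)$. This orders $E_J$. Its Archimedean classes correspond to the levels that occur, and $y/x=c_l(y)/c_l(x)$ when $x>0$ has level $l$. We regard $0$ as having level below every $l$. By (b), every $y$ of level at most $l$ satisfies $(c_l(y),\rho(y))\in\Lambda_l$.

Say that $J$ \emph{realizes} a triple $(l,a,w)$ if some $y\in E_J$ of level at most $l$ has $c_l(y)=a$ and $\rho(y)=w$. We claim that every finite independent $J$ has a finite independent extension that realizes a given triple $(l,a,w)$.

If $a$ is outside the span of the real coordinates used at level $l$, add $(l,a,w)$ to $J$. Otherwise choose a combination $z$ of the triples of level $l$ with $c_l(z)=a$, and put $w'=w-\rho(z)$. Then $(0,w')\in\Lambda_l$. If $w'=0$, we are done. If not, (b) gives a triple $(k,a',w')$ with $k<l$ and $a'\neq0$. It suffices to realize this triple and add $z$ to the result, so we repeat the procedure with it. From the second round on the real coordinate is nonzero, so a further round is needed only if $J$ already uses the current level. The levels strictly decrease and $J$ is finite, so the procedure stops. This proves the claim.

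There are countably many triples, so a union of finite independent sets realizes all of them. For this union $J$, every level occurs, and the pairs $(c_l(y),\rho(y))$ with $y$ of level at most $l$ make up exactly $\Lambda_l$. By (a), $\Sk(E_J)\cong(\LL,\lambda)$.
\end{proof}

\subsection{Elementary Extensions}

Both halves of the dichotomy require us to insert divisible pieces into a group without changing its theory. The following lemma does this by a standard splitting argument.

\begin{lemma}\label{insert}
Let $B\subseteq M$ be ordered abelian groups, and let $H_0\subseteq K$ be convex subgroups of $M$. Suppose that $H_0\subseteq B$, that $M=B+K$, and that $K/H_0$ and $(K\cap B)/H_0$ are both nontrivial and divisible. Then $B\preceq M$.
\end{lemma}

\begin{proof}
The hypotheses and the conclusion are first order properties of $(M,B,H_0,K)$, so we may assume that this structure is $\aleph_1$-saturated. Put $H=K\cap B$. An $\aleph_1$-saturated abelian group is a direct summand of every abelian group in which it is pure (see e.g.\ \cite[Section 10.7]{Hodges}), and convex subgroups are pure. So we can write $K=D\oplus H_0$ and $B=C\oplus H$. Then $H=(D\cap H)\oplus H_0$ and $M=C\oplus K$. By convexity, the inclusion $B\subseteq M$ is the inclusion of lexicographic products
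$$C\times(D\cap H)\times H_0\ \subseteq\ C\times D\times H_0.$$
The theory of nontrivial divisible ordered abelian groups is model complete, so $D\cap H\preceq D$. A finite lexicographic product is uniformly definable in the disjoint union of its factors, and disjoint unions preserve elementary embeddings. Hence $B\preceq M$.
\end{proof}

If $B\models T_G$, then the coset predicates are definable with parameters from $B$, without using the order. So in Lemma \ref{insert} the group $M$ has a unique expansion that is an elementary extension of $B$ in the language of $T_G$. We always use this expansion.

\section{The Dichotomy}\label{dichotomy}

We can now state our main result.

\begin{theorem}\label{main}
Let $G$ be a nontrivial ordered abelian group. The following are equivalent:
\begin{enumerate}
\item $G$ is nonsingular;
\item $\Mod(T_G)\sqsubseteq\LO$ and $\LO\sqsubseteq\Mod(T_G)$;
\item $\Mod(T_G)$ is not faithfully Borel complete;
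\item every Borel class contained in $\Mod(T_G)$ satisfies the Glimm--Effros dichotomy;
\item for all countable $\alpha\geq\omega$, every satisfiable $\Pi^{in}_\alpha$ sentence that implies $T_G$ has a model of Scott rank at most $\alpha+3$.
\end{enumerate}
When these hold, every $L_{\omega_1,\omega}$ sentence that implies $T_G$ has countably many or perfectly many countable models.
\end{theorem}

We first deduce this from Theorem \ref{into LO}, Proposition \ref{from LO} and Theorem \ref{wild} below.

\begin{proof}
Assume (1). Theorem \ref{into LO} and Proposition \ref{from LO} give (2). Theorem \ref{into LO} also transfers the three parts of Theorem \ref{LO facts} to $\Mod(T_G)$, which gives (4), (5) and the last assertion. By Theorem \ref{wild facts}(1), (2) implies (3).

Now suppose that $G$ is singular. By Theorem \ref{wild}, every Borel class is $\sqsubseteq\Mod(T_G)$. So (3) fails, and (4) fails by Theorem \ref{wild facts}(1). For (5), let $\fC$ be the class of all structures in a relational language with infinitely many symbols of each arity, and let $f,g,\fR$ witness $\fC\sqsubseteq\Mod(T_G)$. Choose a countable $\beta\geq1$ such that $\fR$ and all preimages of open sets under $f$ and $g$ are $\boldsymbol\Sigma^0_\beta$. Put $\delta=\beta\cdot\omega$. For $\alpha\geq\delta$ we have $\beta+\alpha=\alpha$, so preimages of $\bPi^0_\alpha$ sets under $f$ and $g$ are $\bPi^0_\alpha$. By Theorem \ref{wild facts}(2), there is a nonempty $\bPi^0_2$ class $\fC_0\subseteq\fC$ whose members all have Scott rank greater than $\delta+3$. Then $g^{-1}(\fC_0)$ is a nonempty $\bPi^0_\delta$ class of models of $T_G$ with the same property. So (5) fails.
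\end{proof}

\begin{corollary}
Presburger groups are faithfully equivalent to linear orders and are not faithfully Borel complete. Every infinitary extension of Presburger arithmetic satisfies Vaught's conjecture and the Glimm--Effros dichotomy. For $\alpha\geq\omega$, every satisfiable $\Pi^{in}_\alpha$ extension has a model of Scott rank at most $\alpha+3$.\qed
\end{corollary}

\subsection{From Nonsingular Groups to Linear Orders}

\begin{theorem}\label{into LO}
If $G$ is nontrivial and nonsingular, then $\Mod(T_G)\sqsubseteq\LO$. The maps $f$ and $g$ can be taken arithmetical in a fixed oracle, with $\fR$ a $\bPi^0_\omega$ class. Consequently, for $\alpha\geq\omega$, a Borel class $\fC\subseteq\Mod(T_G)$ is $\bPi^0_\alpha$ if and only if $g^{-1}(\fC)$ is, and $\SR(M)\leq\alpha$ if and only if $\SR(f(M))\leq\alpha$.
\end{theorem}

\begin{proof}
Fix an oracle that computes the inverse system of finite groups $G/nG$. In this proof, ``arithmetical'' means arithmetical in that oracle. Code $(a,w)\in\R\times W$ by the binary sequence that records the set $\{q\in\Q:q<a\}$, the least $n\geq1$ with $nw\in\widehat G$, and the images of $nw$ in the groups $G/mG$. The set of codes is arithmetical, as are the vector space operations and the ordered field operations on the real coordinates. A label is now a nonempty countable set of nonempty countable sets of binary sequences.

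\medskip\noindent\emph{The map $f$.} By a \emph{word} we mean a countable linear order whose points carry letters. We use eight letters: $0$, $1$, and brackets $\langle_j$, $\rangle_j$ for $j=1,2,3$. The shuffle $\Sh(F)$ of a nonempty countable set $F$ of words is obtained by partitioning $\Q$ into dense sets indexed by $F$ and replacing each point by its word. Up to isomorphism it does not depend on the partition. For a binary sequence $r$, a set $s$ of sequences and a label $\lambda$, put
\begin{align*}
u_1(r)&=\langle_1\ r(0)\,r(1)\,r(2)\cdots\ \rangle_1,\\
u_2(s)&=\langle_2\ \Sh\{u_1(r):r\in s\}\ \rangle_2,\\
u_3(\lambda)&=\langle_3\ \Sh\{u_2(s):s\in\lambda\}\ \rangle_3.
\end{align*}
Given a labelled order $(\LL,\lambda)$, form the word $\sum_{l\in\LL}u_3(\lambda(l))$. Then replace each occurrence of the $i$th letter, for $0\leq i\leq7$, by the order $\eta+(i+2)+\eta$, where $\eta$ is the order type of $\Q$. Call the resulting linear order the \emph{code} of $(\LL,\lambda)$. Let $f(M)$ be the code of $\Sk(M)$. We can produce a copy of it arithmetically in $M$.

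\medskip\noindent\emph{Recognizing codes.} In a linear order, call a maximal set of points at finite distance from each other a \emph{marker} if it has at least two elements. An order arises from a word by the above replacement exactly when the following hold:
\begin{itemize}
\item every marker has at most nine elements;
\item every maximal interval disjoint from the markers has type $\eta$ and is adjacent to a marker; and
\item every marker has such an interval adjacent to it on each side.
\end{itemize}
The word is then read from the sizes of the markers.

In a word, call an interval a \emph{$j$-factor} if it begins with $\langle_j$, ends with $\rangle_j$, and contains no other bracket of index $j$. By the uniqueness of shuffles, a word has the form $\sum_l u_3(\lambda(l))$ exactly when the following hold:
\begin{itemize}
\item it is the union of its $3$-factors;
\item the interior of each $1$-factor is a binary word of type $\omega$; and
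\item for $j=2,3$, the interior of each $j$-factor is a union of $(j-1)$-factors ordered in type $\eta$, and any sequence or set coded by one of these factors is coded by densely many of them.
\end{itemize}
Equality of coded sequences, and of coded sets of sequences, is arithmetical. Hence the codes form an arithmetical class. A code determines its labelled order up to isomorphism, and we can recover that labelled order arithmetically.

\medskip\noindent\emph{The map $g$.} Conditions (a) and (b) of Theorem \ref{existence} are arithmetical in a code $\K$. Suppose that they hold. The construction in the proof of that theorem, with least witnesses chosen at each step, builds a residue space $E$ with the coded skeleton arithmetically in $\K$. Let $g(\K)$ be the ordered group $\rho^{-1}(\widehat G)\subseteq E$, with coset predicates interpreted through $\rho$. Note that $E$ is its divisible hull. Let $\fR$ be the set of $\K$ for which $g(\K)$ is defined and is a model of $T_G$. This set is $\bPi^0_\omega$.

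If $\K\cong f(M)$ with $M\models T_G$, then $E\cong\Q M$ by Theorem \ref{uniqueness}. So $g(\K)\cong M$ by \eqref{recover}, and $\K\in\fR$. Conversely, if $\K\in\fR$, then the residue map of $g(\K)$ is $\rho$, since it is read from the predicates. So $\Sk(g(\K))=\Sk(E)$ and $f(g(\K))\cong\K$. Thus $\fR$ is the closure of the range of $f$ under isomorphism, and $f$ and $g$ are as required.

For $\alpha\geq\omega$, preimages of $\bPi^0_\alpha$ sets under arithmetical maps with $\bPi^0_\omega$ domains are $\bPi^0_\alpha$. This gives the last assertion.
\end{proof}

\subsection{From Linear Orders to Nonsingular Groups}

The reverse reduction is a variant of Block's $P_\LL$.

\begin{proposition}\label{from LO}
If $G$ is nontrivial and nonsingular, then $\LO\sqsubseteq\Mod(T_G)$.
\end{proposition}

\begin{proof}
By compactness there is a countable $B\models T_G$ with positive elements $c\ll e$ such that the interval $[0,c]$ meets every coset of every $nB$. Let $H_0$ be the convex subgroup generated by $c$. Then $B/H_0$ is nontrivial and divisible. Choose an irrational number $r$ that is not a ratio $y/x$ in $\Q B$, and put
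$$M_\LL=\Big(\bigoplus_{l\in\LL}(\Q+\Q r)\Big)\times B.$$
Lemma \ref{insert}, with $K=M_\LL$, gives $M_\LL\models T_G$. The residue map vanishes on the first factor. So $\Sk(M_\LL)$ consists of $\Sk(B)$ followed by $\LL$, and all points of $\LL$ have the same label $\lambda_0$, the one containing $(\Q+\Q r)\times\rho(\Q B)$. By the choice of $r$, this label does not occur in $\Sk(B)$. We therefore recover $\LL$ as the set of classes labelled $\lambda_0$.

By Theorem \ref{uniqueness}, a model $M$ is isomorphic to some $M_\LL$ with $\LL\in\LO$ exactly when the points labelled $\lambda_0$ form an infinite final segment of $\Sk(M)$ whose complement is isomorphic to $\Sk(B)$. This condition is Borel, because the copies of the code of $\Sk(B)$ form a Borel class.
\end{proof}

\section{Singular Groups}\label{singular}

\begin{theorem}\label{wild}
If $G$ is singular, then $\fC\sqsubseteq\Mod(T_G)$ for every Borel class $\fC$. The same holds for the theory of $G$ in the pure language of ordered groups.
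\end{theorem}

Let $T$ be either of these theories, and fix a prime $p$ with $G/pG$ infinite. The $p$-adic residues of elements can no longer serve as fixed labels, since automorphisms can move them. We use them to link Archimedean classes that lie far apart. This lets us interpret two different linear orders on one set, and a subset of that set will code a graph.

Let $I=\Q\times\Q$. Let $<_1$ be the lexicographic order on $I$ with the first coordinate dominant, and let $<_2$ be the one with the second coordinate dominant. For $S\subseteq I$, write $I_S$ for the structure $(I,<_1,<_2,S)$.

\subsection{Building the Models}

\begin{lemma}\label{base}
There are a countable $B\models T$, convex subgroups $H_0\subseteq H$ of $B$, and elements $a_i\in H_0$ for $i\in I$ such that:
\begin{enumerate}
\item the $a_i$ are linearly independent modulo $pB$;
\item $H/H_0$ is nontrivial and divisible; and
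\item for each automorphism $\sigma$ of $(I,<_1)$, some automorphism of $B$ preserves $H$ and sends each $a_i$ to $a_{\sigma(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following first order conditions on constants $c,e,b_0,b_1,\dots$. The $b_j$ are linearly independent modulo $p$ and satisfy $|b_j|\leq c$. Also, for all $m,n\geq1$, we have $e>mc$ and
$$(\forall x)\big[\,|x|\leq me\ \to\ (\exists y)\ |x-ny|\leq nc\,\big].$$
Any finitely many of these conditions can be satisfied in $G$. Indeed, choose the finitely many $b_j$ involved, choose $c$ above their absolute values, and let $e$ be a large integer multiple of $c$. The witnesses $y$ can then be taken to be integer multiples of $c$.

So some model of $T$ satisfies all of the conditions. Name $c$ and $e$, add Skolem functions, and let $B$ be the Ehrenfeucht--Mostowski model generated by indiscernibles $(a_i)$ indexed by $(I,<_1)$ and based on $(b_j)$. Let $H_0$ and $H$ be the convex subgroups generated by $c$ and $e$. Then (1) and (2) follow from our conditions, and (3) follows from indiscernibility.
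\end{proof}

Let $\widehat B=\varprojlim B/p^nB$. This is a torsion-free module over the $p$-adic integers $\Z_p$, with $\bigcap_np^n\widehat B=0$. The natural map $B\to\widehat B$ extends to a linear map $\pi$ from $\Q B$ to the $\Q_p$-vector space $\Q\otimes\widehat B$. For $b\in B$, we have $\pi(b)\in p^n\widehat B$ if and only if $b\in p^nB$. By Lemma \ref{base}(1), the elements $w_i:=\pi(a_i)$ are linearly independent over $\Q$.

Choose $\gamma\in\Z_p$ such that, for all $z_0,z_1,z_2,z_3\in\pi(\Q B)$,
\begin{equation}\label{generic}
z_0+\gamma z_1+\gamma^2z_2+\gamma^3z_3=0\quad\Longrightarrow\quad z_0=z_1=z_2=z_3=0.
\end{equation}
This is possible because each of the countably many nonzero quadruples excludes at most three values of $\gamma$.

Let $D$ be the $\Q$-vector space with basis $\{u_i,v_i:i\in I\}$. For finitely supported $q:I\to\Q$, write $u(q)=\sum q_iu_i$, and define $v(q)$ and $w(q)$ likewise. Extend $\pi$ linearly to $\Q B\oplus D$ by
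$$\pi(u_i)=\gamma w_i,\qquad\pi(v_i)=\gamma^2w_i.$$
Writing $B[1/p]=\bigcup_np^{-n}B$, define the group
$$A:=\{x\in B[1/p]\oplus D:\pi(x)\in\widehat B\}.$$
It contains all $u_i$ and $v_i$, and $A\cap\Q B=B$. For $x\in A$, the definition gives
\begin{equation}\label{divisibility}
x\in p^nA\iff\pi(x)\in p^n\widehat B.
\end{equation}

Given $S\subseteq I$, we order $D$ as follows. Let $d=u(q)+v(r)$ be nonzero.
\begin{itemize}
\item If $r\neq0$, let $i$ be the $<_2$-largest index with $r_i\neq0$. Then $d$ has the sign of $r_i$ if $i\in S$, and the opposite sign if $i\notin S$.
\item If $r=0$, let $i$ be the $<_1$-largest index with $q_i\neq0$. Then $d$ has the sign of $q_i$.
\end{itemize}
We order $\Q B\oplus D$ by inserting $D$ immediately above $\Q H$. That is, $b+d$ has the sign of $d$ if $b\in\Q H$ and $d\neq0$, and it has the sign of $b$ otherwise. Let $A_S$ be $A$ with the induced order.

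The Archimedean classes of $A_S$, and their order, do not depend on $S$. Changing whether $i\in S$ reverses the signs of exactly the elements of class $[v_i]$.

\begin{lemma}
For every $S\subseteq I$ we have $B\preceq A_S$, and so $A_S\models T$.
\end{lemma}

\begin{proof}
Let $K=A\cap(\Q H\oplus D)$. Then $H_0$ and $K$ are convex in $A_S$, and $K\cap B=H$. Given $d\in D$, write $\pi(d)=\sum t_iw_i$ as a finite sum with $t_i\in\Q_p$. Choose $s_i\in\Z[1/p]$ with $t_i-s_i\in\Z_p$. Then $d-\sum s_ia_i\in K$. So $K$ projects onto $D$, with kernel $H$. Since $A\cap\Q B=B$, it follows that $A=B+K$. Both $H/H_0$ and $K/H\cong D$ are divisible, so $K/H_0$ is divisible. Now apply Lemma \ref{insert}.
\end{proof}

\subsection{Decoding}

We make the following definitions in an arbitrary $M\models T$. Fix integers $\gamma_n\equiv\gamma\pmod{p^n}$, and let $M_\infty=\bigcap_np^nM$. Write $x\rightsquigarrow y$ if $y-\gamma_nx\in p^nM$ for all $n$.

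\begin{definition}
A link in $M$ is a pair $(y,z)$ of elements outside $M_\infty$ such that:
\begin{itemize}
\item $x\rightsquigarrow y\rightsquigarrow z$ for some $x\in M$; and
\item $[y]$ is the least class meeting $y+M_\infty$, and $[z]$ is the least class meeting $z+M_\infty$.
\end{itemize}
Let $I(M)=\{[y]:(y,z)\text{ is a link}\}$. For $l\in I(M)$, let
$$l^*=\min\{[z]:(y,z)\text{ is a link and }[y]=l\}.$$
We call $M$ readable if all of these minima exist. In that case we put $k<_1l$ if $k<l$, and $k<_2l$ if $k^*<l^*$. We let $S(M)$ be the set of $l\in I(M)$ for which there is a link $(y,z)$ with $[y]=l$ and $[z]=l^*$ such that $y$ and $z$ have the same sign.
\end{definition}

All of these notions are arithmetical in $M$ and $\gamma$. Links and the map $l\mapsto l^*$ depend only on the group operation and the relation $\ll$.

\begin{lemma}\label{decode}
Each $A_S$ is readable, with $[u_i]^*=[v_i]$. The map $i\mapsto[u_i]$ is an isomorphism from $I_S$ to $(I(A_S),<_1,<_2,S(A_S))$.
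\end{lemma}

\begin{proof}
By \eqref{divisibility}, $A_\infty=A\cap\ker\pi$, and $x\rightsquigarrow x'$ if and only if $\pi(x')=\gamma\pi(x)$. For $x=b+u(q)+v(r)$ with $b\in B[1/p]$, we have
$$\pi(x)=\pi(b)+\gamma w(q)+\gamma^2w(r).$$
By \eqref{generic} and the independence of the $w_i$, it follows that $A_\infty\subseteq B$. For the same reasons, if $x'=b'+u(q')+v(r')$, then
$$x\rightsquigarrow x'\iff \pi(b')=0,\quad w(q')=\pi(b),\quad r'=q\quad\text{and}\quad r=0.$$

Suppose that $(y,z)$ is a link. Applying this equivalence to $x\rightsquigarrow y$ and to $y\rightsquigarrow z$, we get
$$y=b+u(q),\qquad z=b'+v(q)$$
for a single $q\neq0$ and some $b,b'\in A_\infty$. Adding an element of $H$ to $u(q)$ or $v(q)$ changes neither its class nor its sign. Adding an element of $B\setminus H$ strictly increases its class. By the minimality in the definition of a link, $b,b'\in H$. Hence $y$ has the class and sign of $u(q)$, and $z$ has the class and sign of $v(q)$. Conversely, each $(u_i,v_i)$ is a link, as witnessed by $x=a_i$.

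It follows that $I(A_S)=\{[u_i]:i\in I\}$. Suppose that a link $(y,z)$ as above has $[y]=[u_i]$. Then $q_i\neq0$, so $[z]\geq[v_i]$. Thus $[u_i]^*=[v_i]$, and both orders are recovered correctly. If also $[z]=[v_i]$, then $i$ is the largest element of the support of $q$ in both orders. So $y$ has the sign of $q_i$, and $z$ has that sign if and only if $i\in S$.
\end{proof}

\begin{lemma}\label{iso}
For $S,S'\subseteq I$, we have $A_S\cong A_{S'}$ if and only if $I_S\cong I_{S'}$.
\end{lemma}

\begin{proof}
The forward direction follows from Lemma \ref{decode}. Conversely, let $\sigma:I_S\to I_{S'}$ be an isomorphism. By Lemma \ref{base}(3), some automorphism $\tau$ of $B$ preserves $H$ and sends each $a_i$ to $a_{\sigma(i)}$. It induces a $\Q_p$-linear automorphism $\widehat\tau$ of $\Q\otimes\widehat B$ that preserves $\widehat B$. Extend $\tau$ to $\Q B\oplus D$ by $u_i\mapsto u_{\sigma(i)}$ and $v_i\mapsto v_{\sigma(i)}$. Then $\pi\tau=\widehat\tau\pi$, so $\tau(A)=A$. By construction, $\tau$ carries the order of $A_S$ to that of $A_{S'}$. It preserves the named cosets, since it does so on $B$.
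\end{proof}

The next lemma gives faithfulness. It works because the groups $A_S$ differ only by sign changes, which can be undone definably.

\begin{lemma}\label{range}
The class $\fR_0$ of models that are isomorphic to some $A_S$ is Borel.
\end{lemma}

\begin{proof}
If we reverse the signs of all elements in some set of Archimedean classes of an ordered abelian group, we obtain an ordered abelian group with the same relation $\ll$. For readable $M$, let $M^\circ$ be the result of doing this in the classes $l^*$ with $l\in I(M)\setminus S(M)$. The map $M\mapsto M^\circ$ is Borel. We claim that
$$M\in\fR_0\iff M\text{ is readable and }M^\circ\cong A_I.$$
The right side is a Borel condition because $A_I$ is one fixed structure.

By Lemma \ref{decode} we have $A_S^\circ=A_I$, which proves the forward direction. Conversely, suppose that $h:M^\circ\to A_I$ is an isomorphism. The structures $M$ and $M^\circ$ have the same links and the same map $l\mapsto l^*$. So $h$ sends every reversed class to some $[v_i]$. Let $S$ be the set of $i$ for which $[v_i]$ is not the image of a reversed class. Then $h$ is an isomorphism from $M$ to $A_S$.
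\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
It is enough to treat the class of graphs. Given a graph $\Gamma$ on $\N$, let $C_\Gamma$ consist of its edges together with all singletons of vertices. Computably in $\Gamma$, choose surjections $\varphi:\Q\to\N$ and $\psi:\Q\to C_\Gamma$ with dense fibres. Put
$$S_\Gamma=\{(s,t)\in I:\varphi(s)\in\psi(t)\},\qquad f(\Gamma)=A_{S_\Gamma}.$$
Any two partitions of $\Q$ into dense sets, indexed by the same countable set, are related by an order automorphism. A pair of order automorphisms of $\Q$ acts on $I$ preserving $<_1$ and $<_2$. So the isomorphism type of $I_{S_\Gamma}$ depends only on that of $\Gamma$. By Lemma \ref{iso}, $f$ preserves isomorphism.

For $i<_1j$, the points $i$ and $j$ have the same first coordinate if and only if every $k$ with $i<_1k<_1j$ satisfies $i<_2k<_2j$. The symmetric statement holds for second coordinates. So in $I_S$ we can uniformly define the two ordered coordinate axes, with $S$ as a relation between them. Call two points on the same axis \emph{twins} if they are $S$-related to the same points of the other axis. The twin classes for $S_\Gamma$ are the fibres of $\varphi$ and $\psi$. Using the uniqueness of dense partitions again, $I_S$ is isomorphic to some $I_{S_\Gamma}$ exactly when the following hold:
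\begin{itemize}
\item every twin class is dense in its axis, and there are infinitely many classes on the first axis;
\item every class on the second axis is related to exactly one or two classes on the first; and
\item for every class on the first axis, some class on the second is related to it alone.
\end{itemize}
In that case the vertices of $\Gamma$ are the classes on the first axis, and two distinct vertices are adjacent when they are related to a common class.

Let $\fR$ be the class of $M\in\fR_0$ for which $(I(M),<_1,<_2,S(M))$ satisfies these conditions, and let $g(M)$ be the graph just described. By Lemma \ref{range}, $\fR$ is Borel. By Lemmas \ref{decode} and \ref{iso}, the Borel maps $f$ and $g$ are inverse to each other up to isomorphism.
\end{proof}

On a cone, singular theories also realize all degree spectra after a fixed number of jumps.

\begin{corollary}
If $G$ is singular, then there is an oracle $Z$ with the following property. For every graph $\Gamma$ there is $M\models T_G$ such that an oracle $X\geq_TZ$ computes a copy of $M$ if and only if $\Gamma$ has a $\Delta^0_{\omega+1}(X)$ copy.
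\end{corollary}

\begin{proof}
Let $Z$ compute $\gamma$, a copy of $A_I$, and the function that tells whether an element lies in a class $[v_i]$ and, if so, in which one. Then the map $f$ above is computable in $Z$, and $g$ is arithmetical in $Z$. By the jump inversion theorem of \cite{GHKMMS} and the universality of graphs \cite{HKSS}, there is a graph $\Gamma^*$ such that any oracle $X$ computes a copy of $\Gamma^*$ if and only if $\Gamma$ has a $\Delta^0_{\omega+1}(X)$ copy. This condition is unchanged when $X$ is replaced by a finite jump of $X$. So $M=f(\Gamma^*)$ is as required.
\end{proof}

\section{Degree Spectra of Presburger Groups}\label{spectra}

\subsection{A Criterion for Computing a Copy}

Presburger arithmetic has definable Skolem functions. So does the theory of divisible ordered abelian groups once a positive element is named. For such theories, the only information that must be available without a jump is the type of each individual tuple. The following lemma is a variant of the strong jump inversion theorems of Calvert et al.\ \cite{SJI} and Maia \cite{Maia}. We prove the form that we need.

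\begin{lemma}\label{criterion}
Let $T$ be a complete decidable theory with definable Skolem functions, and let $M\models T$ be countably infinite. Then $M$ has an $X$-decidable copy if and only if there are an enumeration $(a_n)_{n\in\N}$ of $M$ and a function $h\leq_TX'$ such that $\Phi^X_{h(n)}$ is the characteristic function of $\tp(a_0,\dots,a_{n-1})$ for each $n\geq1$.
\end{lemma}

\begin{proof}
The forward direction is clear. For the converse, fix an $X$-computable approximation $h=\lim_sh_s$. We first turn the guesses $h_s$ into complete types $q_{n,s}(x_0,\dots,x_{n-1})$.

Let $q_{0,s}=T$. Given $q_{n-1,s}$, go through the formulas $\phi(x_0,\dots,x_{n-1})$ in order. Run the computation $\Phi^X_{h_s(n)}(\phi)$ for at most $t$ steps, where $t>s$ is least with $h_t(n)\neq h_s(n)$. If there is no such $t$, there is no time limit, but then the index is correct and the computation halts. Prefer $\phi$ if the computation returns $1$ in time, and prefer $\neg\phi$ otherwise. Adopt the preferred formula if it is consistent with $q_{n-1,s}$ and the earlier choices, and adopt its negation if not. This is effective, since $\psi$ is consistent with $q_{n-1,s}$ exactly when $(\exists x_{n-1})\psi\in q_{n-1,s}$.

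The complete types $q_s=\bigcup_nq_{n,s}$ are uniformly $X$-computable. For each $n$, we have $q_{n,s}=\tp(a_0,\dots,a_{n-1})$ for all large $s$. Let $k_s$ be the largest $k\leq s$ such that $h_s$ and $h_{s+1}$ agree on $1,\dots,k$. Then $k_s\to\infty$. Also $q_{k_s,s}=q_{k_s,s+1}$, because the same indices and the same time limits are used for both.

\medskip\noindent\emph{Construction.} By a \emph{term} we mean a $\emptyset$-definable function applied to finitely many of the variables $x_i$. At stage $s$ we have assigned terms to a finite initial segment of a list of new constants $c_0,c_1,\dots$. We also have a finite set $\Theta_s$ of sentences in those constants, which hold of the assigned terms according to $q_s$. We begin with no assignments and $\Theta_0=\emptyset$.

At stage $s+1$, put $k=k_s$. Keep the terms that use only $x_0,\dots,x_{k-1}$. Replace the others by terms in these variables in such a way that $\Theta_s$ still holds according to $q_s$. Such terms exist because the definable closure of a tuple is an elementary substructure, and we find them by searching. Now $\Theta_s$ also holds according to $q_{s+1}$. Assign the terms $x_0,\dots,x_s$ to the next $s+1$ constants. Finally, form $\Theta_{s+1}\supseteq\Theta_s$ by using $q_{s+1}$ to decide each of the first $s$ sentences whose constants have all been assigned.

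\medskip\noindent\emph{Verification.} Each replacement strictly lowers the least $m$ such that the term uses only $x_0,\dots,x_{m-1}$. So the term assigned to each constant eventually stops changing. Interpret each constant in $M$ by evaluating its final term at $(a_n)$. Every sentence in $\Theta=\bigcup_s\Theta_s$ holds of the final terms according to $q_s$ for all large $s$, so it is true in $M$. Since $k_s\to\infty$, each $x_n$ is the final term of some constant. Thus $\Theta$ is the elementary diagram of an enumeration of $M$, and it is $X$-computable. Removing repetitions gives an $X$-decidable copy.
\end{proof}

\begin{theorem}\label{VZ}
If $V$ is a nontrivial countable divisible ordered abelian group, then $\dgsp(V)=\dgsp(V\times\Z)$.
\end{theorem}

\begin{proof}
A copy of $V$ computes a copy of $V\times\Z$. Conversely, suppose that $X$ computes a copy $P$ of $V\times\Z$. The subgroup $\ker\rho\cong V$ is a $\Pi^0_1(X)$ subset of $P$, so $X'$ can list it. Name one of its positive elements. By quantifier elimination, the type in $\ker\rho$ of any tuple is $X$-computable uniformly in the tuple. So Lemma \ref{criterion} gives an $X$-computable copy of $V$.
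\end{proof}

Block realized the spectra $\{\ddd:S\text{ is c.e.\ in }\ddd^{(\alpha)}\}$ for all computable successor ordinals $\alpha\neq2$. Lemma \ref{criterion} also supplies the missing case.

\begin{proposition}
For every $S\subseteq\N$, the set $\{\ddd:S\text{ is c.e.\ in }\ddd''\}$ is the degree spectrum of a Presburger group.
\end{proposition}

\begin{proof}
Let $\LL_n$ be $1+\eta$ if $n\in S$ and $\eta$ otherwise, and put $\LL=\sum_n\LL_n$. Let $V=\bigoplus_{l\in\LL}U_l$, where $U_l=\Q+\Q\sqrt{p_n}$ for $l\in\LL_n$ and $p_n$ is the $n$th prime. (Block uses the same markers for the case of one jump.) By Theorem \ref{VZ}, it suffices to find $\dgsp(V)$.

A class belongs to $\LL_n$ if and only if it contains positive $x,y$ with $y/x=\sqrt{p_n}$. In an $X$-computable copy this condition is $\Sigma^0_2(X)$, and it holds for exactly one $n$. So $X'$ computes the orders $\LL_n$ uniformly, and $S$ is $\Sigma^0_2(X')$.

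Conversely, suppose that $S$ is $\Sigma^0_2(X')$. Then $X'$ computes the $\LL_n$ uniformly: build a dense order with no greatest element, adding a new least element each time the $\Pi^0_2(X')$ condition $n\notin S$ receives a further confirmation. So $X'$ can list $V$ as a set of formal sums. The type of a tuple, together with a fixed positive element, is computable uniformly from its coefficients and the order and markers of the finitely many indices involved. Now apply Lemma \ref{criterion}.
\end{proof}

\subsection{Failure of Universality}

\begin{theorem}\label{nonmeager}
Let $P$ be a countable Presburger group whose degree spectrum is nonmeager. If $X$ computes a copy of $P$ and $X'\leq_TY'$, then $Y$ computes a copy of $P$.
\end{theorem}

\begin{proof}
We first find a $\emptyset'$-computable list of indices of total computable functions that includes every type realized in $P$.

An oracle that computes a copy of $P$ can list these types. So there are a single functional $\Psi$ and a nonmeager set $\mathcal X$ such that, for each $Z\in\mathcal X$, the function $\Psi^Z$ is total and its rows $\Psi^Z(n,\cdot)$ are the types realized in $P$. The part of $\mathcal X$ outside the interior of its closure is nowhere dense. Hence there is a string $\sigma$ such that $\mathcal X$ is both dense and nonmeager in the basic open set determined by $\sigma$.

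Call $(\tau,n)$ \emph{settled} if $\tau$ extends $\sigma$ and no two extensions of $\tau$ give conflicting values to row $n$ of $\Psi$. This is a $\Pi^0_1$ condition. A settled pair gives an index for a computable function: on input $m$, search for an extension of $\tau$ that makes $\Psi(n,m)$ converge, and output its value. This function is total by the density of $\mathcal X$.

Let $q$ be a type realized in $P$. For some $n$, the set of $Z\in\mathcal X$ extending $\sigma$ with $\Psi^Z(n,\cdot)=q$ is nonmeager, so it is dense above some extension $\tau$ of $\sigma$. Then $(\tau,n)$ is settled and its function is $q$. The settled pairs therefore give the required list.

Now let $(a_n)$ be the enumeration of an $X$-computable copy of $P$. Let $h(n)$ be the first index on our list that computes $\tp(a_0,\dots,a_{n-1})$. Both functions being compared are total, so their equality is a $\Pi^0_1(X)$ condition. Hence $h\leq_TX'\leq_TY'$. The values of $h$ are programs that use no oracle, so they may be regarded as $Y$-indices. Lemma \ref{criterion} gives a $Y$-computable copy of $P$.
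\end{proof}

\begin{corollary}
If the spectrum of a Presburger group is nonmeager and contains a low degree, then the group has a computable copy. In particular, no Presburger group has spectrum $\{\ddd:\ddd>\boldsymbol0\}$, and Presburger groups are not universal for degree spectra.
\end{corollary}

\begin{proof}
Take $Y=\emptyset$ in Theorem \ref{nonmeager}. The noncomputable sets are comeager and include low sets. Their degrees form the spectrum of a structure by \cite{Slaman,Wehner}.
\end{proof}

By Ng's theorem \cite{Ng}, this omitted spectrum belongs to a linear order. So degree spectra distinguish Presburger groups from linear orders, although faithful Borel reducibility does not.

\section{Further Questions}\label{questions}

\begin{question}
For which nonsingular $G$ is the theory of $G$ in the pure language of ordered groups faithfully Borel complete?
\end{question}

Theorem \ref{main} rules this out when the cosets of each $nG$ are $\emptyset$-definable, as they are for Presburger groups and divisible groups. In general one must identify skeletons under a compact group of automorphisms of $\widehat G$, and our arguments do not control this quotient. Work of Laskowski and Ulrich \cite{LU2} shows that forgetting the names of the classes of infinitely many finite equivalence relations can greatly increase complexity.

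\begin{question}
Suppose that an expansion of $(\Z,+,<)$ in a countable language defines a set that is not Presburger definable. Must its theory be faithfully Borel complete?
\end{question}

A positive answer would make Presburger arithmetic maximal among the theories of such expansions that reduce faithfully to linear orders. B\"uchi arithmetic is a natural test case.

\end{document}
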